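\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand\sO{{\mathcal O}}

\title{Subbundles of general direct images and Beauville's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

By a theorem of Beauville, Narasimhan and Ramanan, a general vector bundle on a curve $Y$ of genus $g \geq 2$ is the direct image of a line bundle on a suitable cover of $Y$ \cite{BNR89}. Beauville conjectured a converse: for \emph{every} finite cover $f : X \to Y$, the direct image of a general vector bundle on $X$ should be stable \cite{Be00}, \cite[Conj.~6.5]{Be06}.

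Let $n$ be the degree of $f$. Beauville proved the conjecture for \'etale covers, for $n < g(\sqrt 3+1)-1$, and for line bundles of small Euler characteristic \cite{Be00}. Coskun, Larson and Vogt proved it for the general member of each component of the Hurwitz space \cite{CLV23}. Their method degenerates the cover and gives no information on a prescribed one. The recent survey \cite[Rem.~6.7]{CLV26} lists the conjecture as open.

We do not prove the conjecture in full. We prove the following two parts of it, for all $g \geq 2$ and with no assumption on the ramification or the monodromy of $f$.
\begin{itemize}
\item The direct image of a general line bundle is not destabilized by any subbundle of rank or corank at most $\frac12 \sqrt[3]{n^2(g-1)}$.

\item The conjecture holds for all covers of degree $n \leq 8g-7$. This is about three times Beauville's range. For bundles of rank $r$, it holds whenever $n \leq 8r(g-1)+1$.
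\end{itemize}

\begin{notation}
  Curves are smooth, connected and projective over $\mathbb C$. The slope of a vector bundle $E$ is $\mu(E) = \deg E/\rk E$. A statement holds for a \emph{general} line bundle on $X$ if, for every $d$, it holds on a dense Zariski-open subset of $\Pic^d(X)$.
\end{notation}

\begin{thm}\label{thm:main}
  Let $f : X \to Y$ be a finite morphism of curves of degree $n$, where $Y$ has genus $g \geq 2$, and let $L$ be a general line bundle on $X$. Let $F \subset f_*L$ be a non-zero proper subbundle and set $k := \min \{\rk F,\, n - \rk F\}$. Assume that one of the following holds:
  \begin{enumerate}
  \item $k \leq 4(g-1)$;
  \item $8k^3 \leq n^2(g-1)$.
  \end{enumerate}
  Then $\mu(F) < \mu(f_*L)$.
\end{thm}

\begin{cor}\label{cor:main}
  Let $f$ be as in Theorem~\ref{thm:main}, and let $V$ be a general vector bundle on $X$ of rank $r$ and arbitrary degree. If
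  $$
  n \leq 8r(g-1)+1,
  $$
  then $f_*V$ is stable.
\end{cor}

\begin{rem}
  The proof is quantitative. For instance, Proposition~\ref{prop:bound} shows that a subbundle $F \subset f_*L$ of rank $k \leq \sqrt n$ satisfies
  $$
  \mu(f_*L) - \mu(F) \geq \Bigl(1-\frac{k^2}{n}\Bigr)(g-1) - \frac{k-1}{2n}.
  $$
  For a general bundle of rank $n$ on $Y$, the corresponding bound is $(1-\frac kn)(g-1)$. The two bounds agree asymptotically when $k = o(\sqrt n)$.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Step 1: Setup}

Let $q$ be the genus of $X$. Note that $q \geq g \geq 2$. For a subsheaf $F \subset f_*L$, consider the Segre invariant
$$
s(F,L) := \rk F \cdot \deg f_*L - n \deg F = n \cdot \rk F \cdot \bigl(\mu(f_*L) - \mu(F)\bigr).
$$
It is additive in $F$. Since $f_*L$ has colength one in $f_*L(x)$ for $x \in X$, we have
\begin{equation}\label{eq:hecke}
  s\bigl(F,L(x)\bigr) = s(F,L) + \rk F.
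\end{equation}

For $0<k<n$, let $s_k(L)$ be the minimum of $s(F,L)$ over all subsheaves of rank $k$. Relative Quot schemes are proper, so the sets $\{L \in \Pic^d(X) : s_k(L) \leq a\}$ are closed. The function $s_k$ is therefore constant on a dense open subset of $\Pic^d(X)$. By the projection formula, its value there depends only on $d$ modulo $n$.

\begin{notation}
  Let $\sigma_k$ be the smallest of these $n$ values. From now on, $L$ is called \emph{general} if all the functions $s_1, \ldots, s_{n-1}$ take their generic value at $L$. For general $L$, every subsheaf $F \subset f_*L$ of rank $k$ satisfies $s(F,L) \geq \sigma_k$.
\end{notation}

The dual of $f_*L$ is $f_*(L^* \otimes \omega_{X/Y})$, and a subbundle has the same Segre invariant as its annihilator. Hence
\begin{equation}\label{eq:duality}
  \sigma_k = \sigma_{n-k}.
\end{equation}
We need to show that $\sigma_k > 0$ if $k \leq n/2$ satisfies (1) or (2).

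\begin{rem}\label{rem:family}
  Fix $k$, and choose $d$ such that the generic value of $s_k$ on $\Pic^d(X)$ is $\sigma_k$. The corresponding relative Quot scheme surjects onto $\Pic^d(X)$. A suitable open part of a multisection gives a smooth irreducible variety $S$, an \'etale morphism
  $$
  S \to \Pic^d(X), \qquad t \mapsto L_t,
  $$
  and an algebraic family of subbundles $F_t \subset f_*L_t$ of rank $k$ with $s(F_t,L_t) = \sigma_k$.
\end{rem}

Our plan is to fix a subbundle $G$ of small rank in one of the $F_t$, and to study the locus of those $L$ for which $\Hom(G,f_*L) \neq 0$. The family $F_t$ forces this locus to be large, while a Brill--Noether estimate on $X$ forces it to be small. The use of Brill--Noether loci in this problem goes back to \cite{Be00}. We will need the following three facts.

\begin{fact}[Hirschowitz \cite{Hir88}, see also \cite{CH10}]\label{fact:hir}
  Let $F$ be any vector bundle of rank $k$ on $Y$, and let $0<j<k$. Then $F$ has a subbundle $G$ of rank $j$ with
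  $$
  j \deg F - k \deg G \leq j(k-j)(g-1) + k-1.
  $$
\end{fact}

\begin{fact}[Martens' inequality, cf.~{\cite[IV.5]{ACGH}}]\label{fact:martens}
  Let $Z \subset \Pic^a(X)$ be an irreducible subvariety whose general member $N$ satisfies $h^0(N)>0$ and $h^1(N)>0$. Then $\dim Z \leq a - 2h^0(N)+2$.
\end{fact}

\begin{proof}
  The image of $H^0(N) \otimes H^0(\omega_X \otimes N^*) \to H^0(\omega_X)$ annihilates the tangent space of $Z$ at $N$. By Hopf's lemma, this image has dimension at least $h^0(N)+h^1(N)-1$. Now apply Riemann--Roch.
\end{proof}

\begin{fact}\label{fact:gauss}
  Let $C$ be a curve of genus at least two, $\Delta$ a disc, $\xi : \Delta \to \Pic(C)$ a non-constant holomorphic map, and $P \in \Pic(C)$. If the line bundles
  $$
  p(x,x') := P \otimes \xi(x)^* \otimes \xi(x')^*
  $$
  are effective for a dense set of pairs $(x,x') \in \Delta^2$, then they have degree at least two.
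\end{fact}

\begin{proof}
  By semicontinuity they are all effective. They are not all isomorphic, so their degree is positive. If it is one, then $p$ maps $\Delta^2$ into the Abel--Jacobi curve $C \subset \Pic^1(C)$. Fix $x'$ with $d\xi(x') \neq 0$. The non-zero vector $\partial p/\partial x'$ is tangent to $C$ at $p(x,x')$ and does not depend on $x$, whereas the point $p(x,x')$ moves with $x$. The Gauss map of $C$ is thus constant. This is impossible, because it is the canonical map.
\end{proof}

\subsection{Step 2: Twisted Brill--Noether loci on $X$}

The morphism $f$ plays no role in this step. Set
$$
\varepsilon_1 = \varepsilon_2 := 0, \qquad \varepsilon_j := \frac{j-1}{2} \quad \text{for } j \geq 3.
$$

\begin{prop}\label{prop:BN}
  Let $V$ be a semistable bundle of rank $j$ on $X$, and let $c \geq 1$ be an integer. Assume that $H^0(V \otimes L) \neq 0$ for all $L$ in an irreducible closed subset $B \subset \Pic^d(X)$ of codimension at most $c$. Then, for $L \in \Pic^d(X)$,
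  $$
  \frac{\chi(V \otimes L)}{j} \geq 1 - c - \varepsilon_j.
  $$
\end{prop}

We first treat the case where every twist has a section. Such bundles were studied by Raynaud \cite{Ray82}, and the following lemma builds on his first-order deformation argument.

\begin{lem}\label{lem:raynaud}
  Let $V$ be a semistable bundle of rank $j$ on $X$. If $H^0(V \otimes L) \neq 0$ for all $L \in \Pic^d(X)$, then $\chi(V \otimes L)/j \geq (3-j)/2$ for these $L$.
\end{lem}

\begin{proof}
  For a line bundle $M$, let $V_M \subset V$ be the subbundle such that $V_M \otimes M$ is the saturation of the subsheaf generated by $H^0(V \otimes M)$. For $m \geq 0$, let $h_m$ and $\rho_m$ be the generic values of $h^0(V \otimes M)$ and $\rk V_M$ on $\Pic^{d+m}(X)$. We have $V_M \subset V_{M(x)}$ for all $x \in X$. Moreover, vanishing at a general point imposes $\rk V_M$ conditions on $H^0(V \otimes M)$. It follows that
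  $$
  1 \leq \rho_0 \leq \rho_1 \leq \cdots \leq j, \qquad h_0 \geq \rho_0, \qquad h_{m+1} = h_m + \rho_{m+1}.
  $$
  Let $m$ be the first index with $\rho_m = \rho_{m+1}$. Then $\rho_i \geq i+1$ for $i \leq m$, and so
  \begin{equation}\label{eq:growth}
    m \leq j-1, \qquad h_m \geq \rho_m + \frac{m(m+1)}{2}.
  \end{equation}

  For $(M,x,x')$ in a dense open subset of $\Pic^{d+m}(X) \times X^2$, equality of ranks gives
  $$
  V_M = V_{M(x)} = V_{M(x-x')}.
  $$
  Sums of $q$ differences $x-x'$ fill out $\Pic^0(X)$. Iterating $q$ times, we find that $V_M$ is a fixed subbundle $W \subset V$ for all $M$ in a dense open subset of $\Pic^{d+m}(X)$.

  After shrinking this open set, $h^0(W \otimes M) = h^0(V \otimes M) = h_m$ is constant on it. Every section of $W \otimes M$ therefore extends to every first-order deformation of $M$. In other words, its cup product with $H^1(\sO_X)$ is zero. By Serre duality, the pairing
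  $$
  H^0(W \otimes M) \otimes H^0(W^* \otimes M^* \otimes \omega_X) \to H^0(\omega_X)
  $$
  vanishes. As $W \otimes M$ is generically generated by its sections, we conclude that $H^1(W \otimes M) = 0$.

  Semistability of $V$ and \eqref{eq:growth} now yield
  $$
  \frac{\chi(V \otimes L)}{j} + m = \frac{\chi(V \otimes M)}{j} \geq \frac{\chi(W \otimes M)}{\rho_m} = \frac{h_m}{\rho_m} \geq 1 + \frac{m(m+1)}{2j}.
  $$
  The function $\frac{m(m+1)}{2j} - m$ is non-increasing on the integers $0 \leq m \leq j-1$, and its value at $m=j-1$ is $-\frac{j-1}{2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:BN}]
  A proper irreducible closed subset of a component of $\Pic(X)$ is not invariant under all translations by differences $x-x'$. Adding the curve $X \subset \Pic^1(X)$ to it therefore raises its dimension. Consequently, every $M \in \Pic^{d+c}(X)$ can be written as $L(D)$ with $L \in B$ and $D$ effective of degree $c$. In particular, $V \otimes M$ has a non-zero section with at least $c$ zeros. Lemma~\ref{lem:raynaud} gives
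  $$
  \frac{\chi(V \otimes L)}{j} + c \geq \frac{3-j}{2}.
  $$
  This is the claim if $j \neq 2$. For $j=2$, it remains to exclude the case where $\chi(V \otimes L) = 1-2c$, that is, where $\deg (V \otimes M) = 2q-1$.

  Assume that we are in this case. A section of $V \otimes M$ whose zero divisor $D$ has degree $e$ defines a line subbundle $A \cong M^*(D)$ of $V$. The line bundle
  $$
  N_A := A^* \otimes (V/A) \cong \det V \otimes (A^*)^{\otimes 2}
  $$
  has degree $2(q-e)-1$. Since $V$ is semistable, $e \leq q-1$. There are thus an integer $e$ with $c \leq e \leq q-1$ and an irreducible family $T$ of line subbundles $A \subset V$, locally closed in the Quot scheme, such that the bundles $A^*(D)$, with $A \in T$ and $D$ effective of degree $e$, are dense in $\Pic^{d+c}(X)$.

  Let $b$ be the dimension of the image of $T$ in $\Pic(X)$. The tangent space to the Quot scheme at $A$ is $H^0(N_A)$, so
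  $$
  h^0(N_A) \geq b \geq q-e \geq 1.
  $$
  As $\chi(N_A) = q-2e < q-e$, we also have $h^1(N_A)>0$. The bundles $N_A$ vary in a family of dimension $b$, and Fact~\ref{fact:martens} shows that
  $$
  b \leq 2(q-e)-1-2b+2 \leq 1.
  $$
  Hence $b = q-e = 1$ and $\deg N_A = 1$. Two non-isomorphic members $A$, $A'$ of $T$ span $V$ generically, so that $\det V \otimes A^* \otimes A'^*$ is effective of degree one. This contradicts Fact~\ref{fact:gauss}, applied to a disc in $T$ on which the class of $A$ is not constant.
\end{proof}

\subsection{Step 3: Lower bounds for the Segre invariants}

We now return to the cover and apply Proposition~\ref{prop:BN} to bundles pulled back from $Y$.

\begin{prop}\label{prop:bound}
  Let $1 \leq j \leq k < n$, and assume that $jk \leq n$ and $j^2(g-1) \geq k$. Then
  \begin{equation}\label{eq:bound}
    \sigma_k \geq \frac{n-jk}{j}\,\bigl(j^2(g-1)-k+1\bigr) - k\varepsilon_j.
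  \end{equation}
  For $j=k$, we have the stronger bound $\sigma_k \geq k(n-k^2)(g-1) - k\varepsilon_k$.
\end{prop}

\begin{proof}
  Take the family $(F_t)_{t \in S}$ of Remark~\ref{rem:family} and fix one member $F = F_{t_0}$. For a subbundle $G \subset F$, set
  $$
  \gamma(G) := \mu(G) - \mu(F) + g-1.
  $$
  If $j<k$, Fact~\ref{fact:hir} provides a subbundle $G$ of rank $j$ with
  $$
  jk\,\gamma(G) \geq j^2(g-1)-k+1 > 0.
  $$
  If $j=k$, take $G := F$, so that $\gamma(G) = g-1$. In both cases it suffices to show that
  \begin{equation}\label{eq:gamma}
    \frac{\sigma_k}{k} \geq (n-jk)\,\gamma(G) - \varepsilon_j.
  \end{equation}
  If we replace $G$ by its maximal destabilizing subbundle, and $j$ by the rank of the latter, the right hand side does not decrease. We may thus assume that $G$ is semistable.

  By Riemann--Roch, $\chi(G^* \otimes F_t) = -jk\,\gamma(G)$. Locally on $S$, the cohomology of the bundles $G^* \otimes F_t$ is computed by a map between vector bundles of ranks $a$ and $a + jk\,\gamma(G)$, for some $a$. The set
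  $$
  \{ t \in S : \Hom(G,F_t) \neq 0 \}
  $$
  is the locus where this map is not injective. It contains $t_0$, and hence it has a component of codimension at most
  $$
  c := jk\,\gamma(G)+1.
  $$
  Let $B \subset \Pic^d(X)$ be the closure of the image of that component. As $S \to \Pic^d(X)$ is \'etale, $B$ has codimension at most $c$, too.

  The bundle $V := f^*G^*$ is semistable because we are in characteristic zero. By adjunction and semicontinuity,
  $$
  H^0(V \otimes L) = \Hom(G,f_*L) \neq 0 \quad \text{for all } L \in B.
  $$
  On the other hand,
  $$
  \frac{\chi(V \otimes L)}{j} = n\bigl(\mu(f_*L) - \mu(G) - (g-1)\bigr) = \frac{\sigma_k}{k} - n\,\gamma(G).
  $$
  Inequality~\eqref{eq:gamma} now follows from Proposition~\ref{prop:BN}.
\end{proof}

The cases $j=1$ and $j=2$ read as follows.

\begin{cor}\label{cor:small}
  We have $\sigma_1 \geq (n-1)(g-1)$. If $2 \leq k \leq 4(g-1)$ and $2k \leq n$, then
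  $$
  \sigma_k \geq \frac{n-2k}{2}\,\bigl(4(g-1)-k+1\bigr).
  $$
\end{cor}

\subsection{Step 4: Subbundles of half the rank}

For $n=2k$, Corollary~\ref{cor:small} does not give a strict inequality. We obtain one by comparing the subbundles attached to different line bundles inside a single direct image.

\begin{prop}\label{prop:half}
  If $n=2k$ and $2 \leq k \leq 4(g-1)$, then $\sigma_k>0$.
\end{prop}

\begin{proof}
  Assume that $\sigma_k \leq 0$. Remark~\ref{rem:family} gives a holomorphic family of subbundles $F_L \subset f_*L$ with $s(F_L,L) = \sigma_k$, where $L$ runs through a small analytic open set $U \subset \Pic^d(X)$. The map $f^* : \Pic^0(Y) \to \Pic^0(X)$ is an immersion. Restrict the family to a local slice transverse to the orbits of $\Pic^0(Y)$, and extend it again by the rule
  $$
  F_{L \otimes f^*M} := F_L \otimes M, \qquad M \in \Pic^0(Y) \text{ close to } \sO_Y.
  $$
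  After shrinking $U$, we may thus assume that the map $L \mapsto \det F_L$ has surjective differential everywhere.

  The tangent lines to the Abel--Jacobi curve of $X$ span $H^1(\sO_X)$. We can therefore choose $L \in U$ and $x_0 \in X$ such that $L(x_0)$ and $L(-x_0)$ are general and such that, with
  $$
  F_x := F_{L(x_0-x)} \subset f_*L(x_0-x) \subset f_*L(x_0),
  $$
  the map $\xi(x) := \det F_x$ is non-constant on a small disc $\Delta$ around $x_0$. If $\Delta$ is small enough, then $L(x_0-x-x')$ is general for all $x,x' \in \Delta$. By \eqref{eq:hecke},
  $$
  s\bigl(F_x,L(x_0)\bigr) = \sigma_k+k.
  $$

  Take $x,x' \in \Delta$ with $\xi(x) \neq \xi(x')$, and write $\rk (F_x + F_{x'}) = k+\rho$. We claim that $\rho = k$.

  If $\rho = 0$, then $F_x+F_{x'}$ has rank $k$ and degree larger than $\deg F_x$. Its Segre invariant is at most $\sigma_k+k-n < \sigma_k$. This is impossible, since $L(x_0)$ is general.

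  If $0<\rho<k$, then $F_x \cap F_{x'}$ has rank $k-\rho$ and lies in $f_*L(x_0-x-x')$. Using \eqref{eq:duality}, \eqref{eq:hecke} and additivity, we find
  \begin{align*}
    2\sigma_{k-\rho} = \sigma_{k-\rho} + \sigma_{k+\rho}
    &\leq s\bigl(F_x \cap F_{x'}, L(x_0-x-x')\bigr) + s\bigl(F_x+F_{x'},L(x_0)\bigr) \\
    &= 2(\sigma_k+k) - 2(k-\rho) \leq 2\rho.
  \end{align*}
  But Corollary~\ref{cor:small} gives $\sigma_{k-\rho} \geq \rho(\rho+1) > \rho$ if $k-\rho \geq 2$, and $\sigma_1 \geq n-1 > \rho$ if $k-\rho = 1$. This contradiction proves the claim.

  The map $F_x \oplus F_{x'} \to f_*L(x_0)$ is thus injective. Its determinant is a non-zero section of
  $$
  \det f_*L(x_0) \otimes \xi(x)^* \otimes \xi(x')^*,
  $$
  a line bundle of degree $2(\sigma_k+k)/n \leq 1$. The pairs $(x,x')$ under consideration are dense in $\Delta^2$, so this contradicts Fact~\ref{fact:gauss} for the curve $Y$.
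\end{proof}

\subsection{Step 5: End of proof}

Let $k \leq n/2$. If $k \leq 4(g-1)$, then $\sigma_k>0$ by Corollary~\ref{cor:small} and Proposition~\ref{prop:half}. This settles case~(1).

In case~(2) we may now assume that $k > 4(g-1)$. Set
$$
u := \sqrt{\frac{k}{g-1}} > 2, \qquad j := \lceil u \rceil + 1.
$$
Then $u+1 \leq j < u+2 < 2u$. Since $k \geq 5$, we also have $j < \sqrt k + 2 < k$. Assumption~(2) says that $n/k \geq 2\sqrt 2\, u$, and hence $n/(jk) > \sqrt 2$. Finally,
$$
j^2(g-1)-k = (j^2-u^2)(g-1) \geq j+u > \frac{3j}{2}.
$$
Proposition~\ref{prop:bound} therefore applies, and \eqref{eq:bound} yields
$$
\frac{\sigma_k}{k} \geq \Bigl(\frac{n}{jk}-1\Bigr)\bigl(j^2(g-1)-k+1\bigr) - \frac{j-1}{2} > (\sqrt 2-1)\,\frac{3j}{2} - \frac j2 > 0.
$$
Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Corollary~\ref{cor:main}}

Stability is an open condition, and the stack of bundles of given rank and degree on $X$ is irreducible. It is thus enough to find, for each $d$, one bundle $V$ of rank $r$ and degree $d$ whose direct image is stable. Following \cite{Be00}, we lower the rank with the help of \'etale covers.

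We use induction on $nr$, for all base curves of genus at least two at once. If $n=1$, the claim is the existence of stable bundles on $Y$. If $r=1$, then every integer $k \leq n/2$ satisfies $k \leq 4(g-1)$, and Theorem~\ref{thm:main} applies.

Assume now that $n,r>1$. Let $p$ be a prime dividing $r$, and let $\pi : Y' \to Y$ be a connected cyclic \'etale cover of degree $p$, with covering group generated by $\tau$. The genus $g'$ of $Y'$ satisfies $g'-1 = p(g-1)$.

If $W$ is a stable bundle on $Y'$, then $\pi_*(W \otimes M)$ is stable for general $M \in \Pic^0(Y')$. Indeed, $\tau$ acts non-trivially on $\Pic^0(Y')$ because $g'>g$, so $\det(W \otimes M)$ is not $\tau$-invariant. As $p$ is prime, the stable summands of
$$
\pi^*\pi_*(W \otimes M) \cong \bigoplus_{i=0}^{p-1} (\tau^i)^*(W \otimes M)
$$
are pairwise non-isomorphic. A subbundle of $\pi_*(W \otimes M)$ whose slope is at least $\mu\bigl(\pi_*(W \otimes M)\bigr)$ pulls back to a $\tau$-invariant sum of some of these summands. It is therefore zero or the whole bundle.

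Set $X' := X \times_Y Y'$. There are two cases.

\begin{description}
\item[$X'$ is connected] The projection $f' : X' \to Y'$ has degree $n \leq 8(r/p)(g'-1)+1$. By induction, there is a bundle $V'$ on $X'$ of rank $r/p$ and degree $d$ such that $W := f'_*V'$ is stable. Let $V$ be the direct image of $V' \otimes f'^*M$ under the \'etale map $X' \to X$. It has rank $r$ and degree $d$.

\item[$X'$ is not connected] Then $f = \pi \circ f'$ for a morphism $f' : X \to Y'$ of degree $n/p$. By induction, there is a bundle $V'$ on $X$ of rank $r$ and degree $d$ such that $W := f'_*V'$ is stable. Let $V := V' \otimes f'^*M$.
\end{description}

In both cases $f_*V \cong \pi_*(W \otimes M)$, which is stable for general $M$. \qed

\end{document}
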